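\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\eps}{\varepsilon}

\title{A Brun--Titchmarsh Inequality and an Effective Decomposition for Multicorrelation Sequences along Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
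\maketitle

\begin{abstract}
A polynomial multicorrelation sequence of commuting transformations, or of a nilpotent group action, is known to be the sum of a uniform limit of nilsequences and a null sequence $\omega$. We prove that on every interval $I$, whatever its length $H\geq 2$ and its position,
\[
\frac{\log H}{H}\sum_{p\in I}|\omega(p)|^2\ll\delta\log(2+1/\delta),
\qquad\text{where}\quad \delta=\frac1H\sum_{n\in I}|\omega(n)|^2 .
\]
The logarithm is necessary. We also make the decomposition theorem of Le, Moreira and Richter effective: accuracy $\eps$ on the integers and on the primes, in all long intervals, is attained by a sum of nilsequences whose number and complexity are quasipolynomial in $1/\eps$, uniformly in the system.
\end{abstract}

\section{Introduction}

Let $T_1,\dots,T_m$ be invertible measure preserving transformations of a probability space $(X,\mu)$ which generate a nilpotent group. For integer-valued polynomials $q_{i,j}$ and functions $f_0,\dots,f_k\in L^\infty(\mu)$ bounded by $1$, consider the \emph{multicorrelation sequence}
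\begin{equation}\label{eq:alpha}
\alpha(n)=\int_X f_0\cdot\prod_{j=1}^k T_1^{q_{1,j}(n)}\cdots T_m^{q_{m,j}(n)}f_j\,d\mu .
\end{equation}
We say that $\alpha$ has \emph{type} $(k,d)$ if the group has class at most $c$ and the polynomials have degree at most $e$, for some $c,e\in\N$ with $ce\leq d$. The basic example, of type $(k,1)$, is $\int f_0\cdot T_1^nf_1\cdots T_k^nf_k\,d\mu$ with commuting $T_i$. A bounded sequence $\omega$ is \emph{null} if the average $\E_I|\omega|$ over an interval $I\subset\N$ tends to $0$ as $|I|\to\infty$.

For powers of one transformation, Bergelson, Host and Kra \cite{BHK} and Leibman \cite{Lei10,Lei15} obtained a decomposition
\begin{equation}\label{eq:dec}
\alpha=\psi+\omega,\qquad\psi\text{ a uniform limit of nilsequences},\quad\omega\text{ null}.
\end{equation}
Le \cite{Le} and Tao and Ter\"av\"ainen \cite{TT} showed that in this case the average of $|\omega(p)|$ over the primes $p\leq N$ also tends to $0$. For commuting transformations, Frantzikinakis \cite{Fra} approximated $\alpha$ in mean by nilsequences. Le, Moreira and Richter \cite{LMR} then found, for each $\eps>0$, a nilsequence $\psi_\eps$ with both
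\begin{equation}\label{eq:LMR}
\lim_{|I|\to\infty}\E_I|\alpha-\psi_\eps|\leq\eps
\qquad\text{and}\qquad
\lim_{N\to\infty}\E_{p\leq N}|\alpha(p)-\psi_\eps(p)|\leq\eps;
\end{equation}
see also \cite{KLMR}. The exact decomposition \eqref{eq:dec} has since been established by Leng \cite{Leng} for type $(k,1)$, and by Andreevski and Hern\'andez \cite{AH} for all sequences \eqref{eq:alpha}. As noted in \cite[Section 6]{LMR}, once \eqref{eq:dec} is known the method of \cite{TT} gives \eqref{eq:LMR} with $\psi$ in place of $\psi_\eps$ and $\eps=0$.

These results are qualitative. They concern the primes in $[1,N]$ as $N\to\infty$, they do not bound the error on the primes in terms of the error on the integers, and they give no bound for the complexity of $\psi_\eps$. We address all three points. Throughout, $p$ denotes a prime and
\[
L(\delta)=\delta\log(2+1/\delta),\qquad L(0)=0 .
\]
The function $L$ is continuous and increasing.

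\begin{Maintheorem}\label{thm:A}
Let $\alpha$ have type $(k,d)$ and let $\omega$ be as in \eqref{eq:dec}. There is $C=C(k,d)$ such that for every interval $I$ of $H\geq2$ integers,
\begin{align}
\frac{\log H}{H}\sum_{p\in I}|\omega(p)|^2&\leq C\,L\big(\E_I|\omega|^2\big),\label{eq:A2}\\
\frac{\log H}{H}\sum_{p\in I}|\omega(p)|&\leq C\,L\big(\E_I|\omega|\big)+C(\log H)^{-1/5}.\label{eq:A1}
\end{align}
The same holds with $\omega\circ Q$ in place of $\omega$, for every integer-valued polynomial $Q$, with $C=C(k,d,\deg Q)$. In particular, for all $a\in\N$ and $b\in\Z$,
\begin{equation}\label{eq:A0}
\lim_{H\to\infty}\ \sup_{M\in\N}\ \frac{\log H}{H}\sum_{M<p\leq M+H}|\omega(ap+b)|=0 .
\end{equation}
\end{Maintheorem}

The trivial bound in \eqref{eq:A2} is $\delta\log H$, where $\delta=\E_I|\omega|^2$. Since the theorem replaces $\log H$ by $\log(2+1/\delta)$, any rate of decay on the integers, however slow, yields almost the same rate on the primes.

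The normalization is that of the Brun--Titchmarsh inequality. By \cite{BHP}, the interval $(x-H,x]$ contains $\gg H/\log x$ primes when $x$ is large and $x^{0.525}\leq H\leq x$. So in this range \eqref{eq:A0} says that the average of $|\omega|$ over the primes of the interval tends to $0$. For comparison, higher order uniformity of the primes themselves is known for $H\geq x^{3/5+\eps}$ \cite{MPPTW}.

Two natural strengthenings of Theorem \ref{thm:A} are false already for single correlations. The logarithm in $L$ cannot be reduced, and the factor $H/\log H$ in \eqref{eq:A0} cannot in general be replaced by the number of primes in the interval, even when that number tends to infinity.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For each $r\in\{1,2\}$ there are a null sequence $\omega$ of type $(1,1)$ and intervals $I_j\subset\N$ of lengths $H_j$ such that $\delta_j=\E_{I_j}|\omega|^r$ satisfies $(\log H_j)^{-1/5}\leq\delta_j\to0$ and
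\[
\frac{\log H_j}{H_j}\sum_{p\in I_j}|\omega(p)|^r\geq\tfrac15L(\delta_j).
\]
\item[(ii)] There is a null sequence $\omega$ of type $(1,1)$ such that, for every $j$, we have $|\omega(p)-1|\leq2/j$ on some string of $j$ consecutive primes.
\end{enumerate}
\end{proposition}

Our second result is an effective form of \eqref{eq:LMR}. Let $\Nil_\ell(D)$ be the set of $1$-bounded nilsequences of degree at most $\ell$ and dimension at most $D$ whose complexity and Lipschitz constant are at most $e^D$ (see Section \ref{sec:nil}).

\begin{Maintheorem}\label{thm:B}
For all $k,d\in\N$ there are $\ell$ and $C$, with $\ell=k$ when $d=1$, such that the following holds. Let $\alpha$ have type $(k,d)$, let $0<\eps<1/2$, and put $D=(\log(2/\eps))^C$. Then there is an $\ell$-step nilsequence $\psi_\eps$, which is a sum of at most $e^D$ elements of $\Nil_\ell(D)$, such that
\[
\limsup_{|I|\to\infty}\E_I|\alpha-\psi_\eps|\leq\eps
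\qquad\text{and}\qquad
\limsup_{|I|\to\infty}\frac{\log|I|}{|I|}\sum_{p\in I}\big|(\alpha-\psi_\eps)(ap+b)\big|\leq\eps
\]
for all integers $1\leq a\leq1/\eps$ and $b\in\Z$.
\end{Maintheorem}

Taking $I=[1,N]$ in the second estimate and forgetting the bounds recovers Theorems A and B of \cite{LMR}. (For non-invertible commuting transformations, pass to the natural extension.)

\subsection{Proof strategy}

Both theorems come from a sieve inequality. It applies to a class $\cC_{k,d}$ of sequences, defined in Section \ref{sec:class}, which is closed under products and contains $\alpha$ and $\omega/2$.

\begin{theorem}\label{thm:sieve}
Let $\kappa\in\N$, and for each prime $p$ let $\Omega_p\subset\Z/p\Z$ have at most $\min(\kappa,p-1)$ elements. Let $I$ be an interval of $H$ integers, let $2\leq z\leq H$, and put
\[
S=\{n\in I:\ n\bmod p\notin\Omega_p\text{ for all }p\leq z\},\qquad
V=\prod_{p\leq z}\Big(1-\frac{|\Omega_p|}p\Big).
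\]
Let $\beta\in\cC_{k,d}$. The following hold with implied constants depending only on $k,d,\kappa$.
\begin{enumerate}
\item[(i)] If $\delta=\E_I|\beta|^2$, then
\[
\frac1{VH}\sum_{n\in S}|\beta(n)|^2\ll\delta\log^\kappa(2+1/\delta).
\]
\item[(ii)] If $\Phi$ is a $1$-Lipschitz function from the closed unit disc to $[0,1]$ and $\delta=\E_I\Phi(\beta)$, then
\[
\frac1{VH}\sum_{n\in S}\Phi(\beta(n))\ll\delta\log^\kappa(2+1/\delta)+(\log H)^{-1/5}.
\]
\end{enumerate}
\end{theorem}

This also reaches subsets of the primes of relative density zero. For example, $\Omega_p=\{0,-2\}$ shows that the sum of $|\omega(p)|^2$ over the primes $p\leq N$ for which $p+2$ has no prime factor up to $N^{1/10}$ is $o(N/\log^2N)$.

We use neither the $W$-trick nor the Gowers uniformity of the primes. For (i) we apply Selberg's sieve only to the primes above a threshold $y$. This costs a factor $\log^\kappa y$, and the resulting weight is within $O(y^{-c})$ of $1$ in a Gowers norm. As $|\beta|^2$ is anti-uniform, we can take $y$ to be a power of $1/\delta$. The idea of leaving the small primes unsifted is due to Ramar\'e \cite{Ram}. He used it, with the enveloping sieve of \cite{RR,GT06}, to prove an inequality of the shape \eqref{eq:A2} on $[1,N]$ for trigonometric polynomials with well-spaced frequencies; see \cite{BV} for sifted sets. This is the closest precedent for (i) that we know.

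In (ii), a polynomial which approximates $\Phi$ to within $\eta$ has coefficients of size $e^{O(1/\eta)}$, so the same argument would lose a factor $\eta^{-\kappa}$. To avoid this we place the sieve in a one-parameter family of nonnegative weights, most of which favour the classes $\Omega_p$ instead of removing them. The weighted average of a bounded sequence stays bounded over a long range of the parameter, and it is close to a polynomial of low degree. Markov's inequality for polynomials then forces it to vary slowly. This use of Markov's inequality is modelled on the lower bound of Nisan and Szegedy \cite{NS} for approximate degree. It takes the place of the dense model theorem in \cite{LMR}. A quasipolynomial dense model theorem was proved by other means by Ter\"av\"ainen and Wang \cite{TW}.

For Theorem \ref{thm:B}, the inverse theorem of Leng, Sah and Sawhney \cite{LSS} provides an approximation on the integers. We show that the error is uniformly close to $K\cC_{k',d}$ for some $k'$, with $K$ quasipolynomial. Part (ii) transfers the approximation to the primes at a cost of only $\log K$.

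\paragraph{Structure of the paper.}
Section \ref{sec:prelim} contains the background and the properties of $\cC_{k,d}$. Theorem \ref{thm:sieve} is proved in Section \ref{sec:sieve}, and the approximation on the integers in Section \ref{sec:eff}. Section \ref{sec:primes} completes the proofs of Theorems \ref{thm:A} and \ref{thm:B} and of Proposition \ref{prop:sharp}. Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Sequences are defined on $\Z$. We write $\E_IF=|I|^{-1}\sum_{n\in I}F(n)$ and $[N]=\{1,\dots,N\}$. Limits as $|I|\to\infty$ are taken over intervals $I\subset\N$. Implied constants may depend on $k,d,\ell,\kappa$ only.

\subsection{Gowers norms}

For finitely supported $v\colon\Z\to\C$ let $\Delta_hv(n)=v(n+h)\overline{v(n)}$ and
\[
[v]_s=\sum_{n,h_1,\dots,h_s\in\Z}\Delta_{h_1}\cdots\Delta_{h_s}v(n).
\]
Thus $[v]_1=|\sum_nv(n)|^2$ and $[v]_{s+1}=\sum_h[\Delta_hv]_s$. If $v$ is supported on an interval $I$ of $H$ integers, we put $\|v\|_{U^s(I)}=(H^{-s-1}[v]_s)^{1/2^s}$. In this case the Cauchy--Schwarz inequality in $h_1,\dots,h_s$ gives
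\begin{equation}\label{eq:mono}
[v]_s^2\leq(2H)^s[v]_{s+1}.
\end{equation}

\subsection{Polynomial sequences and nilsequences}\label{sec:nil}

A \emph{filtration of degree $d$} on a group $G$ is a chain of subgroups $G=G_0=G_1\supset G_2\supset\cdots$ with $G_{d+1}=\{1\}$ and $[G_i,G_j]\subset G_{i+j}$. For $g\colon\Z\to G$ put $\partial_hg(n)=g(n+h)g(n)^{-1}$. Let $\mathcal P_j$ be the set of $g$ such that $\partial_{h_1}\cdots\partial_{h_i}g$ takes values in $G_{i+j}$ for all $i\geq0$ and all $h_1,\dots,h_i$. By the Lazard--Leibman theorem, each $\mathcal P_j$ is a shift-invariant group, normal in $\mathcal P_0$ (see \cite{Lei02} and \cite[Section 2]{ZK}). The elements of $\mathcal P_0$ are called \emph{polynomial sequences}. They are the sequences $\prod_{i=0}^da_i^{\binom ni}$ with $a_i\in G_i$.

An \emph{$\ell$-step nilsequence} is a sequence $F(a^nx)$, where $G/\Gamma$ is an $\ell$-step nilmanifold, $a\in G$, $x\in G/\Gamma$ and $F$ is continuous. Uniform limits of nilsequences form an algebra which is closed under composition with continuous functions. The orbit closure of such a sequence, under the shift and in the topology of pointwise convergence, is minimal and consists of such sequences. Its averages over intervals converge uniformly in the position of the interval. Minimality shows that the decomposition \eqref{eq:dec} is unique.

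\begin{theorem}[{\cite[Theorem 1.1]{AH}}]\label{thm:AH}
Every sequence \eqref{eq:alpha} has a decomposition \eqref{eq:dec}.
\end{theorem}

In \cite{AH} the polynomials have integer coefficients. The general case follows by splitting $\Z$ into residue classes, since interlacing nilsequences gives a nilsequence \cite[Lemma 2.1]{Lei15}.

For quantitative notions we follow \cite{GT12,LSS}. Let $G$ be a connected, simply connected nilpotent Lie group with a filtration, a lattice $\Gamma$ and an adapted Mal'cev basis. The \emph{complexity} is the largest height of a structure constant of this basis, and the basis determines a metric on $G/\Gamma$. For $D\geq2$, the set $\Nil_\ell(D)$ consists of the sequences $F(g(n)\Gamma)$ in which the filtration has degree at most $\ell$, $\dim G\leq D$, the complexity is at most $e^D$, $g$ is a polynomial sequence, $|F|\leq1$, and $F$ is $e^D$-Lipschitz.

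These are $\ell$-step nilsequences \cite[Appendix C]{GTZ}. The set $\Nil_\ell(D)$ is shift-invariant. It is also compact under pointwise convergence. Indeed, only finitely many filtered nilmanifolds occur, the functions $F$ are equicontinuous, and the coefficients $a_i$ of $g$ can be brought into a compact set by multiplying $g$ on the right by a $\Gamma$-valued polynomial sequence.

\begin{theorem}[{\cite[Theorem 1.2]{LSS}}]\label{thm:LSS}
For each $\ell\in\N$ there is $C_\ell\geq3$ with the following property. Let $0<\eta<1/2$ and $D=(\log(2/\eta))^{C_\ell}$. If $v$ is supported on $[N]$, $|v|\leq1$ and $\|v\|_{U^{\ell+1}([N])}\geq\eta$, then $|\E_{[N]}v\phi|\geq e^{-D}$ for some $\phi\in\Nil_\ell(D)$.
\end{theorem}

\subsection{The class $\cC_{k,d}$}\label{sec:class}

\begin{definition}
Let $\cC_{k,d}$ be the closed convex hull, under pointwise convergence, of all sequences
\begin{equation}\label{eq:gen}
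n\mapsto\int f_0\cdot g_1(n)f_1\cdots g_k(n)f_k\,d\mu .
\end{equation}
Here a group with a filtration of degree $d$ acts on a probability space by measure preserving transformations, the $g_j$ are polynomial sequences, and $|f_j|\leq1$.
\end{definition}

These classes increase with $k$ and $d$. A sequence of type $(k,d)$ lies in $\cC_{k,d}$: if the polynomials have degree at most $e$, let $G_i$ be the $\lceil i/e\rceil$-th term of the lower central series.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(i)] The class $\cC_{k,d}$ contains the constants of modulus at most $1$ and is closed under conjugation and products. Hence a polynomial in elements of $\cC_{k,d}$ lies in $K\cC_{k,d}$ if the absolute values of its coefficients sum to at most $K$.
\item[(ii)] If $\beta\in\cC_{k,d}$ and $Q$ is an integer-valued polynomial of degree at most $e\in\N$, then $\beta\circ Q\in\cC_{k,de}$.
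\item[(iii)] If $\alpha=\psi+\omega$ has type $(k,d)$, then $\psi$ and $\omega/2$ lie in $\cC_{k,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check (i) and (ii) for the sequences \eqref{eq:gen}. For products, use the product action of the product group. For (ii), use the filtration $G_i'=G_{\lceil i/e\rceil}$.

For (iii), fix $N\in\N$. The set of $m\in\N$ such that $|\psi(n+m)-\psi(n)|<1/N$ for all $|n|\leq N$ is syndetic, by minimality. The set of $m\in\N$ such that $|\omega(n+m)|<1/N$ for all $|n|\leq N$ has density $1$. These sets meet, so $\psi$ is a pointwise limit of shifts of $\alpha$. Thus $\psi\in\cC_{k,d}$, and $\omega/2$ is the average of $\alpha$ and $-\psi$.
\end{proof}

The next lemma is a version of \cite[Lemma 3.5]{FHK} without an error term. It is proved by PET induction \cite{Ber}.

\begin{lemma}\label{lem:anti}
There is $s=s(k,d)\geq2$, with $s(k,1)=k+1$, such that $|\E_Iv\beta|\leq2\|v\|_{U^s(I)}$ for every $\beta\in\cC_{k,d}$, every interval $I$ and every $v$ supported on $I$.
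\end{lemma}

\begin{proof}
Let $H=|I|$ and $u_n=\prod_ig_i(n)f_i$ with $|f_i|\leq1$. It suffices to prove that
\begin{equation}\label{eq:PET}
\Big\|\sum_nv(n)u_n\Big\|_{L^2}^{2^s}\leq(2H)^{2^s-s-1}[v]_s .
\end{equation}
By \eqref{eq:mono}, if this holds for $s$ then it holds for $s+1$.

Put $P_j=\{g\in\mathcal P_j:g(0)=1\}$. Absorbing $g_i(0)$ into $f_i$, we may assume that every $g_i$ lies in $P_0$. An element $g\in P_j$ takes values in $G_{j+1}$, because $g(h)=\partial_hg(0)$. In particular $P_d$ is trivial. If $g\in P_j$ and $g^{(h)}(n)=g(n+h)g(h)^{-1}$, then
\begin{equation}\label{eq:coset}
g^{(h)}g^{-1}=\partial_hg\cdot\big(g\,g(h)^{-1}g^{-1}\big)\in P_{j+1},
\end{equation}
since $\partial_hg$ and the constant $g(h)$ belong to the normal subgroup $\mathcal P_{j+1}$.

The \emph{weight} of the family $(g_i)$ is $(w_0,\dots,w_{d-1})$, where $w_j$ is the number of nontrivial cosets in $P_j/P_{j+1}$ which contain some $g_i$. We show by lexicographic induction on the weight that \eqref{eq:PET} holds with $s$ depending only on the weight and the size of the family. If the weight is zero, $u_n$ is constant in $n$ and $s=1$ works.

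Otherwise discard the factors with $g_i=1$, which does not decrease the left side of \eqref{eq:PET}. Relabel so that $g_1\in P_j\setminus P_{j+1}$ with $j$ as large as possible. Applying $g_1(n)^{-1}$ inside $\langle u_{n+h},u_n\rangle$ gives
\begin{equation}\label{eq:vdC}
\Big\|\sum_nv(n)u_n\Big\|_{L^2}^2\leq\sum_{|h|<H}\Big\|\sum_n\Delta_hv(n)\,u_{n,h}\Big\|_{L^2},
\end{equation}
where $u_{n,h}$ is a product of the same kind for the family of all $g_1^{-1}g_i$ and $g_1^{-1}g_i^{(h)}$. By \eqref{eq:coset}, for every $h$ the new family has the same $w_0,\dots,w_{j-1}$, while $w_j$ drops by one. Its size is at most twice the old size, so only finitely many weights can occur. Hence one value of $s$ works for all the new families. Raising \eqref{eq:vdC} to the power $2^s$ and using H\"older's inequality, we obtain the bound
\[
(2H)^{2^s-1}(2H)^{2^s-s-1}\sum_h[\Delta_hv]_s=(2H)^{2^{s+1}-s-2}[v]_{s+1}.
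\]
This is \eqref{eq:PET} for $s+1$. When $d=1$ the weight is a single number, at most $k$, so $s=k+1$ suffices.
\end{proof}

\section{Sieving multicorrelation sequences}\label{sec:sieve}

In this section we prove Theorem \ref{thm:sieve}. Write $\cC=\cC_{k,d}$ and $\gamma(p)=|\Omega_p|/p$, let $s$ be as in Lemma \ref{lem:anti}, and put
\[
\sigma=2^{-s-1},\qquad\rho=2^{-s-2},\qquad R=\min(z,H^{\rho/4}),\qquad y_0=\max(2\kappa,3^{2/\sigma}).
\]
By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\prod_{a<p\leq b}(1-\gamma(p))^{-1}\ll\Big(\frac{\log2b}{\log2a}\Big)^\kappa\qquad(1\leq a\leq b).
\end{equation}
Replacing $\Omega_p$ by the empty set for $p>R$ enlarges $S$, and it changes $V$ by a bounded factor because $z\leq R^{4/\rho}$. We assume that this has been done. Then
\begin{equation}\label{eq:Vy}
V_y:=\prod_{p>y}(1-\gamma(p))\ll V\log^\kappa y\qquad(y\geq2).
\end{equation}

\subsection{A level of distribution}

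For squarefree $q$ let $t(q)$ be the number of prime factors of $q$, and put
\[
X_p(n)=\frac{\gamma(p)-1_{\Omega_p}(n)}{1-\gamma(p)},\qquad X_q=\prod_{p\mid q}X_p .
\]
In this section $q$ always denotes a squarefree number all of whose prime factors exceed $2\kappa$; the value $q=1$ is allowed. For $p>2\kappa$ we have $|X_p|\leq1$. Over $\Z/p\Z$, the mean of $X_p$ is $0$ and the mean of $|X_p|$ is $2\gamma(p)\leq2\kappa/p$.

\begin{lemma}\label{lem:level}
If $F\in K\cC$, then $\sum_{q\leq H^\rho}q^\sigma\,|\E_IFX_q|\ll K$.
\end{lemma}

\begin{proof}
The sum equals $\E_IvF$, where $v=1_I\sum_{q\leq H^\rho}c_qX_q$ for suitable $c_q$ with $|c_q|=q^\sigma$. By Lemma \ref{lem:anti} it suffices to show that $H^{-s-1}[v]_s\ll1$.

For $A\subset[s]$ write $h_A=\sum_{i\in A}h_i$. Expanding, $H^{-s-1}[v]_s$ is at most
\[
\sum_{(q_A)_{A\subset[s]}}\ \prod_Aq_A^\sigma\cdot\Big|H^{-s-1}\sum_{n,h}\ \prod_AX_{q_A}(n+h_A)\Big|,
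\]
where the inner sum is over those $(n,h)$ with $n+h_A\in I$ for every $A$. These are the lattice points of a convex body of diameter $O(H)$ in $\R^{s+1}$. The summand is bounded by $1$, and it has period $\operatorname{lcm}(q_A)\leq H^{1/4}$ in each variable. Tiling by cubes of this side length shows that the expression in absolute values is $O(|\mathfrak m|+H^{-3/4})$, where $\mathfrak m$ is the mean of the summand over a period. There are at most $H^{1/4}$ tuples $(q_A)$, and $\prod_Aq_A^\sigma\leq H^{1/4}$. So the terms $H^{-3/4}$ contribute $O(1)$ in total.

By the Chinese remainder theorem, $\mathfrak m$ is the product over $p$ of the means of $\prod_{A:\,p\mid q_A}X_p(n+h_A)$ over $(\Z/p\Z)^{s+1}$. Such a mean is $0$ if $p$ divides exactly one $q_A$. If $p$ divides $q_A$ and $q_{A'}$ with $A\neq A'$, the mean has absolute value at most $(2\kappa/p)^2$, because $n+h_A$ and $n+h_{A'}$ are independent and uniformly distributed modulo $p$. The prime $p$ contributes at most $p^{2^s\sigma}=p^{1/2}$ to $\prod_Aq_A^\sigma$. Hence the terms $|\mathfrak m|$ contribute
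\[
\ll\prod_p\big(1+2^{2^s}\cdot4\kappa^2p^{-3/2}\big)\ll1 .\qedhere
\]
\end{proof}

\subsection{Sifting by the large primes}

\begin{lemma}\label{lem:selberg}
For every $y\geq y_0$ there is a function $\nu=\sum_qc_qX_q\geq0$ with the following properties.
\begin{enumerate}
\item[(i)] The sum is over $q\leq R^2$ all of whose prime factors exceed $y$, with $c_1=1$ and $|c_q|\leq q^{\sigma/2}$.
\item[(ii)] $\nu(n)\gg V_y^{-1}$ for all $n\in S$.
\item[(iii)] $\E_IF\nu=\E_IF+O(Ky^{-\sigma/2})$ for all $F\in K\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta(p)=\gamma(p)/(1-\gamma(p))$, which lies in $[0,1]$ for $p>y$, and extend $\theta$ multiplicatively. We take Selberg's weight
\[
\nu=\frac1{\mathcal G}\Big(\sum_qX_q\Big)^2,\qquad\mathcal G=\sum_q\theta(q),
\]
where both sums are over $q\leq R$ with all prime factors greater than $y$.

The function $X_p$ takes only the values $-1$ and $\theta(p)$, so $X_p^2=\theta(p)+(\theta(p)-1)X_p$. It follows that $\mathcal Gc_q$ is the sum of $\theta(r)\prod_{p\mid q_3}(\theta(p)-1)$ over all factorizations $q=q_1q_2q_3$ and all $r$ coprime to $q$ for which $q_1q_3r$ and $q_2q_3r$ lie in the range of summation. Therefore $c_1=1$ and $|c_q|\leq3^{t(q)}\leq q^{\sigma/2}$. This proves (i). Part (iii) follows from (i) and Lemma \ref{lem:level}, since every $q\neq1$ in the sum exceeds $y$.

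On $S$ we have $X_q=\theta(q)$, so $\nu=\mathcal G$. To bound $\mathcal G$, form a random product $q$ by including each prime $y<p\leq R^{1/(4\kappa)}$ independently with probability $\gamma(p)$. Since $\sum_{p\leq x}(\log p)/p\leq2\log x$ for $x\geq1$, the expected value of $\log q$ is at most $\frac12\log R$. Thus $q\leq R$ with probability at least $1/2$, which gives
\[
\mathcal G\prod_{y<p\leq R^{1/(4\kappa)}}(1-\gamma(p))\geq\frac12 .
\]
Now (ii) follows from \eqref{eq:mertens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}(i)]
We may assume that $\delta>0$. By Lemma \ref{lem:alg}, $F=|\beta|^2$ lies in $\cC$. Apply Lemma \ref{lem:selberg} with $y=y_0\delta^{-2/\sigma}$. By \eqref{eq:Vy},
\[
\E_IF1_S\ll V_y\,\E_IF\nu\ll V_y\,\delta\ll V\delta\log^\kappa(2+1/\delta).\qedhere
\]
\end{proof}

The case $\beta=1$ is the usual sieve bound $|S|\ll VH$.

\subsection{Bounded sequences of large norm}

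For $F\in e^D\cC$ the preceding argument loses a factor $D^\kappa$. If $F$ takes values in $[0,1]$, the loss can be reduced to $\log^\kappa D$.

\begin{proposition}\label{prop:markov}
There is $c=c(k,d,\kappa)>0$ with the following property. Let $D\geq2$ satisfy $D^4\log D\leq c\log H$. If $F\in e^D\cC$ and $0\leq F\leq1$, then
\[
\E_IF1_S\ll V\Big(\E_IF+\frac1D\Big)\log^\kappa D .
\]
\end{proposition}

\begin{proof}
Put
\[
\tau=D^3,\qquad w=y_0(8\tau)^{1/\sigma},\qquad y=we^{4D/\sigma},\qquad W=\prod_{w<p\leq y}p,\qquad\lambda=\sum_{p\mid W}\gamma(p).
\]
Let $J$ be the least even integer with $J\geq24\tau\lambda$. We have $\log y\ll D$ and $\lambda\ll\log D$, so $J\log y\ll D^4\log D$. If $c$ is small enough, then $y^J\leq H^{\rho/2}$.

Let $\nu$ be given by Lemma \ref{lem:selberg} for this $y$. Let $N(n)$ be the number of $p\mid W$ with $n\bmod p\in\Omega_p$. For complex $u$ with $|u|\leq4\tau$ define
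\[
B_u(n)=\sum_{j=0}^J\binom{N(n)}ju^j,\qquad Z(u)=\prod_{p\mid W}(1+u\gamma(p)),\qquad\Theta(u)=\frac{\E_IF\nu B_u}{Z(u)}.
\]
Since $w\geq16\kappa\tau$, we have $|u|\gamma(p)\leq1/4$ for $p\mid W$. Hence $|Z(u)|\geq e^{-8\tau\lambda}$, and $\Theta$ is holomorphic near the closed disc $|u|\leq4\tau$.

\medskip\noindent
\emph{Step 1: a bound on the disc.}
We have $B_u=\sum_{m\mid W,\ t(m)\leq J}u^{t(m)}\prod_{p\mid m}1_{\Omega_p}$. Substitute $1_{\Omega_p}=\gamma(p)-(1-\gamma(p))X_p$ and extend $\gamma$ multiplicatively. This expresses $B_u$ as a combination of the $X_q$ with $q\mid W$ and $t(q)\leq J$, in which $X_q$ has coefficient
\[
b_q=\prod_{p\mid q}\big(-u(1-\gamma(p))\big)\sum_{\substack{r\mid W/q\\ t(r)\leq J-t(q)}}u^{t(r)}\gamma(r).
\]
The sum over $r$ differs from $\prod_{p\mid W/q}(1+u\gamma(p))$ by at most
\[
\sum_{r\mid W}2^{t(r)+t(q)-J}|u|^{t(r)}\gamma(r)\leq2^{t(q)-J}e^{8\tau\lambda}.
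\]
As $|1+u\gamma(p)|\geq1/2$ and $2^J\geq e^{16\tau\lambda}$, we obtain
\[
\Big|\frac{b_q}{Z(u)}\Big|\leq(4\tau)^{t(q)}\big(2^{t(q)}+2^{t(q)-J}e^{16\tau\lambda}\big)\leq2(8\tau)^{t(q)}\leq2q^\sigma .
\]
The functions $\nu$ and $B_u$ involve disjoint sets of primes. So $\nu B_u/Z(u)$ is a combination of the $X_q$ with $q\leq R^2y^J\leq H^\rho$, with coefficients of modulus at most $2q^\sigma$. Lemma \ref{lem:level}, applied to $F$ and to the constant $1$, gives
\begin{equation}\label{eq:disc}
|\Theta(u)|\ll e^D\qquad\text{and}\qquad\Big|\frac{\E_I\nu B_u}{Z(u)}\Big|\ll1\qquad(|u|\leq4\tau).
\end{equation}

\medskip\noindent
\emph{Step 2: a better bound on $[-1,\tau]$.}
On this interval $Z(u)>0$, and we claim that $B_u\geq0$. This is clear for $u\geq0$. For $-1\leq u\leq0$, Taylor's formula gives $B_u\geq(1+u)^{N}\geq0$, because $J$ is even. Since $\nu\geq0$ and $0\leq F\leq1$, the second bound in \eqref{eq:disc} shows that
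\begin{equation}\label{eq:real}
0\leq\Theta(u)\ll1\qquad(-1\leq u\leq\tau).
\end{equation}

\medskip\noindent
\emph{Step 3: Markov's inequality.}
Let $\Theta_0$ be the Taylor polynomial of $\Theta$ at $0$ of degree $\lceil2D\rceil$. By \eqref{eq:disc} and Cauchy's estimates,
\[
|\Theta(u)-\Theta_0(u)|\ll e^D4^{-2D}\leq e^{-D}\qquad(|u|\leq\tau).
\]
With \eqref{eq:real}, this gives $\Theta_0=O(1)$ on $[-1,\tau]$. Markov's inequality states that a real polynomial of degree $n$ which is bounded by $1$ on an interval of length $l$ has derivative bounded by $2n^2/l$ there. Thus $|\Theta_0'|\ll D^2/\tau=1/D$ on $[-1,0]$. By Lemma \ref{lem:selberg}(iii) and $y^{\sigma/2}\geq e^{2D}$,
\[
\Theta(-1)=\Theta(0)+O(1/D)=\E_IF\nu+O(1/D)=\E_IF+O(1/D).
\]
On $S$ we have $B_{-1}=1$ and $\nu\gg V_y^{-1}$, and moreover $Z(-1)V_y=V_w$. Therefore $\E_IF1_S\ll V_w\Theta(-1)$. The proposition follows from \eqref{eq:Vy}, since $\log w\ll\log D$.
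\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}(ii)]
We may assume that $H$ is large, since the claim is trivial for bounded $H$. Put $\eta=\max(\delta,(\log H)^{-2/9})\leq1$.

Extend $\Phi$ to $\C$ by composing it with the nearest point projection onto the disc. Convolve the function $(a,b)\mapsto\Phi(\cos a+i\cos b)$ in each variable with a Jackson kernel of degree $O(1/\eta)$. The result is a cosine polynomial which takes values in $[0,1]$, has coefficients bounded by $4$, and is within $\eta$ of the original function. The absolute values of the coefficients of the $j$-th Chebyshev polynomial sum to at most $3^j$. So this cosine polynomial is a polynomial in $\cos a$ and $\cos b$ whose coefficients have absolute values summing to $e^{O(1/\eta)}$.

Substitute $\operatorname{Re}\beta$ and $\operatorname{Im}\beta$, which lie in $\cC$. By Lemma \ref{lem:alg} we obtain $F\in e^D\cC$ with $0\leq F\leq1$ and $|F-\Phi(\beta)|\leq\eta$, where $D=C_0/\eta$ for an absolute constant $C_0\geq2$. Since $D^4\log D\ll(\log H)^{8/9}\log\log H$, Proposition \ref{prop:markov} applies. Together with $|S|\ll VH$, it gives
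\[
\E_I\Phi(\beta)1_S\leq\E_IF1_S+O(\eta V)\ll V\eta\log^\kappa(2+1/\eta).
\]
If $\eta=\delta$ we are done. Otherwise the right side is $O(V(\log H)^{-1/5})$.
\end{proof}

\section{An effective form of Frantzikinakis' decomposition}\label{sec:eff}

\begin{proposition}\label{prop:eff}
Let $\alpha$ have type $(k,d)$ and let $\ell=s(k,d)-1$. Let $0<\eta<1/2$, let $D$ be as in Theorem \ref{thm:LSS}, and put $m=\lceil e^{4D}\rceil$. Then there are $\phi_1,\dots,\phi_m\in\Nil_\ell(D)$ such that $\chi=\frac{e^D}m\sum_i\phi_i$ satisfies
\[
\limsup_{|I|\to\infty}\E_I|\alpha-\chi|\leq3\eta .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:AH} it suffices to approximate $\psi$, which lies in $\cC_{k,d}$ by Lemma \ref{lem:alg}. Let $\mathcal K$ be the set of all sequences $\chi$ of the stated form. It is compact and shift-invariant.

Fix $N$, and give $[N]$ the uniform probability measure. By duality, the distance in $L^1([N])$ from $\psi$ to the convex hull of $e^D\Nil_\ell(D)$ is
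\[
\max_{|v|\leq1}\Big(\operatorname{Re}\E_{[N]}v\psi-e^D\max_{\phi\in\Nil_\ell(D)}|\E_{[N]}v\phi|\Big).
\]
If $\|v\|_{U^{\ell+1}([N])}<\eta$, the bracket is at most $2\eta$ by Lemma \ref{lem:anti}. Otherwise it is at most $0$ by Theorem \ref{thm:LSS}. So some convex combination is within $2\eta$ of $\psi$. The average of $m$ independent samples from this combination differs from it by at most $e^{2D}/m\leq\eta^2$ in expected mean square. Hence there is $\chi_N\in\mathcal K$ with $\E_{[N]}|\psi-\chi_N|\leq3\eta$.

It remains to remove the dependence on $N$. Let $Y$ be the orbit closure of $\psi$. Average the point masses at the first $N$ shifts of $(\psi,\chi_N)$ and take a weak limit point. This is a shift-invariant probability measure on $Y\times\mathcal K$, for which the function $(\psi',\chi')\mapsto|\psi'(0)-\chi'(0)|$ has integral at most $3\eta$. By the ergodic theorem, some pair $(\psi',\chi')\in Y\times\mathcal K$ has $\lim_N\E_{[N]}|\psi'-\chi'|\leq3\eta$.

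The sequence $|\psi'-\chi'|$ is a uniform limit of nilsequences, so its averages converge uniformly in the position of the interval. The same convergence, with the same limit, therefore holds for every pair in the orbit closure of $(\psi',\chi')$. Since $Y$ is minimal, this orbit closure contains a pair $(\psi,\chi)$.
\end{proof}

To apply the sieve we need to place nilsequences in a controlled multiple of $\cC_{\ell,1}$. The next lemma is a quantitative version of \cite[Proposition 2.4]{Fra}. The use of parallelepipeds follows \cite[Section 11 and Appendix E]{GT10}.

\begin{lemma}\label{lem:nilcor}
For every $\phi\in\Nil_\ell(D)$ there is $\phi'\in\exp(D^{O(1)})\,\cC_{\ell,1}$ with $\|\phi-\phi'\|_\infty\leq e^{-2D}$.
\end{lemma}

\begin{proof}
Write $\phi(n)=F(g(n)\Gamma)$, and let $|u|$ be the largest absolute value of a Mal'cev coordinate of $u\in G$. We use the following standard facts (see \cite[Appendix A]{GT12}).
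\begin{itemize}
\item Every point of $G/\Gamma$ has a unique representative with coordinates in $[0,1)$.
\item The distance between $\xi$ and $u\xi$ in $G/\Gamma$ is at most $|u|$.
\item The first $\dim G-\dim G_i$ coordinates are integers on $G_i\Gamma$, and they all vanish exactly on $G_i$.
\end{itemize}
Moreover, by the Baker--Campbell--Hausdorff formula, multiplication and inversion are given in coordinates by polynomials of degree $O(1)$ with coefficients of size at most $\exp(D^{O(1)})$.

Let $r=1/\lceil\exp(D^{C_1})\rceil$, where $C_1=C_1(\ell)$ is large. Divide $G/\Gamma$ into at most $r^{-D}$ \emph{cells} by cutting $[0,1)^{\dim G}$ into cubes of side $r$. Call $u$ \emph{small} if $|u|\leq r\exp(D^{O(1)})$, with an exponent independent of $C_1$; this exponent will be increased $O(1)$ times. Products and inverses of small elements are small, and so are their conjugates by elements with coordinates in $[0,1)$. Two points in the same cell differ by a small left translation. For large $C_1$, small elements satisfy $|u|<1$. Consequently,
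\begin{equation}\label{eq:inj}
\text{if $u$ is small and $u\xi\in G_i\xi$ for some $\xi\in G/\Gamma$, then $u\in G_i$.}
\end{equation}
Indeed, if $x$ is the representative of $\xi$, then $x^{-1}ux$ is small and lies in $G_i\Gamma$, hence in $G_i$.

Let $E=\{0,\dots,\ell\}$, and write $h_A=\sum_{j\in A}h_j$ for $h\in\Z^E$ and $A\subset E$. The \emph{pattern} of $h$ is the list of the cells containing $g(h_A)\Gamma$ for $A\neq E$. There are at most $\exp(D^{O(1)})$ patterns. We claim that
\begin{equation}\label{eq:pattern}
|\phi(h_E)-\phi(h'_E)|\leq e^{-2D}\qquad\text{if $h$ and $h'$ have the same pattern.}
\end{equation}

Let $u^{[A]}$ be the tuple, indexed by the subsets of $E$, which equals $u$ at the sets containing $A$ and $1$ elsewhere. The Host--Kra group $\mathrm{HK}$ is generated by the $u^{[A]}$ with $u\in G_{|A|}$. It contains $a=(g(h_A))_A$ and $b=(g(h'_A))_A$. For every $c\in\mathrm{HK}$, the entry $c_A$ is congruent modulo $G_{|A|}$ to a word in the entries $c_{A'}$ with $A'\subsetneq A$. (See \cite[Appendix E]{GT10} and \cite[Section 6]{GT12}.)

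Go through the subsets of $E$ in order of increasing size. We maintain an element $v\in\mathrm{HK}$ with small entries such that $a_A\Gamma=v_Ab_A\Gamma$ for all sets treated so far, starting from $v=1$. Let $A$ be the next set. The tuple $c=(vb)^{-1}a$ has $c_{A'}\in\Gamma$ for $A'\subsetneq A$, so $c_A\in G_{|A|}\Gamma$. In other words,
\begin{equation}\label{eq:corner}
a_A\Gamma\in G_{|A|}\,v_Ab_A\Gamma .
\end{equation}
If $A\neq E$, then $a_A\Gamma$ and $b_A\Gamma$ share a cell, so $a_A\Gamma=uv_Ab_A\Gamma$ for a small $u$. By \eqref{eq:inj} and \eqref{eq:corner}, $u\in G_{|A|}$. We replace $v$ by $u^{[A]}v$, which does not alter the earlier entries. If $A=E$, then $G_{|A|}$ is trivial and \eqref{eq:corner} says that $a_E\Gamma=v_Eb_E\Gamma$. Since $v_E$ is small and $F$ is $e^D$-Lipschitz, \eqref{eq:pattern} follows for large $C_1$.

Every $A\neq E$ omits some $j$. So the indicator of a pattern $\pi$ is a product $\prod_{j\in E}f_{\pi,j}(h)$, where $f_{\pi,j}$ takes values in $\{0,1\}$ and does not depend on $h_j$. By \eqref{eq:pattern} there are constants $|c_\pi|\leq1$ with
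\[
\Big|\phi(h_E)-\sum_\pi c_\pi\prod_{j\in E}f_{\pi,j}(h)\Big|\leq e^{-2D}\qquad(h\in\Z^E).
\]
Let $\mathbf e_j$ be the standard basis vectors, and put $h=x+n\mathbf e_0$ with $x$ in the group $\{x\in\Z^E:x_E=0\}$. Then $h_E=n$ and $f_{\pi,j}(h)=f_{\pi,j}(x+n(\mathbf e_0-\mathbf e_j))$. Average over $x$ along a F\o lner sequence of this group for which all the limits exist. By Furstenberg's correspondence principle, each product becomes a sequence of type $(\ell,1)$, in which $T_j$ is the shift by $\mathbf e_0-\mathbf e_j$. The resulting sum over $\pi$ is the required $\phi'$.
\end{proof}

\section{Decomposition along the primes}\label{sec:primes}

\begin{corollary}\label{cor:primes}
The inequalities \eqref{eq:A2} and \eqref{eq:A1} hold with any $\beta\in\cC_{k,d}$ in place of $\omega$.
\end{corollary}

\begin{proof}
We may assume that $H\geq4$. Apply Theorem \ref{thm:sieve} with $\Omega_p=\{0\}$, $z=H^{1/2}$ and $\Phi=|\cdot|$. Then $V\ll1/\log H$, and $S$ contains all primes of $I$ which exceed $z$. In \eqref{eq:A1} the primes $p\leq z$ are absorbed by the error term. In \eqref{eq:A2}, with $\delta=\E_I|\beta|^2$, they contribute at most $\min(\delta,H^{-1/2})\log H$. This is at most $4L(\delta)$ if $\delta\leq H^{-1/4}$, and it is $O(\delta)$ otherwise.
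\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:alg}, Corollary \ref{cor:primes} applies to $\omega/2$ and, with a larger $d$, to $(\omega\circ Q)/2$. The sequence $n\mapsto\omega(an+b)$ is null, so \eqref{eq:A0} follows from \eqref{eq:A1} with $Q(n)=an+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\ell=s(k,d)-1$, which equals $k$ when $d=1$. Put $\eta=c\eps^3$, where $c=c(k,d)>0$ is small, and $D_0=(\log(2/\eta))^{C_\ell}$. Let $\psi_\eps$ be the sequence $\chi$ given by Proposition \ref{prop:eff} for this $\eta$. It is a sum of at most $e^{5D_0}$ elements of $\Nil_\ell(D_0)$, and $5D_0\leq(\log(2/\eps))^C$ for a suitable $C$. It also satisfies the required estimate on the integers.

Apply Lemma \ref{lem:nilcor} to each $\phi_i$. This gives $\chi'\in\exp(D_0^{O(1)})\,\cC_{\ell,1}$ with $\|\chi-\chi'\|_\infty\leq e^{-D_0}\leq\eta$. Hence
\[
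\alpha-\chi'=K\beta,\qquad\beta\in\cC_{\max(k,\ell),d},\qquad1\leq K\leq\exp(D_0^{O(1)}),
\]
and $\limsup_{|I|\to\infty}\E_I|\beta|\leq4\eta/K$. For $1\leq a\leq1/\eps$ and $b\in\Z$, the sequence $n\mapsto\beta(an+b)$ lies in the same class, and its corresponding upper limit is at most $4\eta/(\eps K)$. We apply Corollary \ref{cor:primes} to this sequence, and use the fact that $I$ contains $O(|I|/\log|I|)$ primes. This gives
\[
\limsup_{|I|\to\infty}\frac{\log|I|}{|I|}\sum_{p\in I}\big|(\alpha-\chi)(ap+b)\big|
\ll\eta+K\,L\Big(\frac{4\eta}{\eps K}\Big)
\ll c\,\eps^2\Big(\log\frac2{c\eps^3}\Big)^{O(1)} .
\]
The implied constants do not depend on $c$. So the left side is at most $\eps$ when $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Write $e(x)=e^{2\pi ix}$. Say that a sequence has \emph{Wiener norm} at most $K$ if it equals $\int e(n\xi)f(\xi)\,d\lambda(\xi)$ for some probability measure $\lambda$ on $\R/\Z$ and some $|f|\leq K$. This norm is submultiplicative. A sequence of Wiener norm at most $1$ has type $(1,1)$: take $T(\xi,x)=(\xi,x+\xi)$ on $(\R/\Z)^2$, with the product of $\lambda$ and Lebesgue measure, and put $f_0=f(\xi)e(-x)$ and $f_1=e(x)$.

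(i) For every prime $p$ let $X_p(n)=-\frac1{p-1}\sum_{a=1}^{p-1}e(an/p)$, which is the function of Section \ref{sec:sieve} for $\Omega_p=\{0\}$. Let $\Lambda_R$ be the sum of $X_q$ over all squarefree $q\leq R$. It has Wiener norm at most $R$. The $X_q$ are orthogonal, so the mean of $\Lambda_R^2$ over a period is
\[
\mathcal G_R=\sum_{\substack{q\leq R\\ q\text{ squarefree}}}\ \prod_{p\mid q}\frac1{p-1},\qquad\text{and}\qquad\max(1,\log R)\leq\mathcal G_R\leq R .
\]
Also $\Lambda_R(p)=\mathcal G_R$ for every prime $p>R$.

For $j\geq1$ put $R_j=2^{j+1}$. Choose multiples $H_j$ of $R_j!$ with $H_{j+1}\geq4H_j$ and $(\log H_j)^{-1/5}\leq R_j^{-4}$. The function $K_j=H_j^{-1}1_{(H_j,3H_j]}*1_{[0,H_j)}$ is supported on $(H_j,4H_j)$ and equals $1$ on $I_j=(2H_j,3H_j]$. By Parseval's identity it has Wiener norm at most $\sqrt2$. Hence
\[
\omega=\sum_{j\geq1}\frac1{R_j}\Big(\frac{\Lambda_{R_j}}{R_j}\Big)^{2/r}K_j
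\]
has Wiener norm at most $1$, and it tends to $0$ at infinity. We have $\delta_j=R_j^{-r-2}\mathcal G_{R_j}$, so $R_j^{-4}\leq\delta_j\to0$. For every prime $p\in I_j$,
\[
|\omega(p)|^r=\delta_j\,\mathcal G_{R_j}\geq\delta_j\log R_j\geq\tfrac14\delta_j\log(1/\delta_j).
\]
The prime number theorem now gives the claim for all large $j$.

(ii) As in \cite{CLLW}, we use Shiu's theorem \cite{Shiu}: for all $q,j\in\N$ there are $j$ consecutive primes congruent to $1$ modulo $q$. Let $q_1=3$. Given $q_j$, let $S_j$ be such a string of $j$ primes for the modulus $q_j$, and let $q_{j+1}$ be a multiple of $q_j$ with $q_{j+1}\geq3j\max S_j$. In particular $q_{j+1}\geq3q_j$.

Let $\lambda$ be the distribution of $\sum_i\eps_i/q_i$, where the $\eps_i$ are independent and uniform in $\{0,1\}$. This measure has no atoms. By Wiener's lemma,
\[
\omega(n)=\int e((n-1)\xi)\,d\lambda(\xi)=\prod_{i\geq1}\frac{1+e((n-1)/q_i)}2
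\]
is null. For $p\in S_j$ the factors with $i\leq j$ equal $1$, so $|\omega(p)-1|\leq\pi p\sum_{i>j}1/q_i\leq2/j$.
\end{proof}

\section{Open questions}\label{sec:open}

The inequality \eqref{eq:A2} has no error term. We were not able to remove the error term from \eqref{eq:A1}, so that inequality gives the sharp bound only when $\E_I|\omega|$ is not too small.

\begin{question}
Does \eqref{eq:A1} hold without the term $C(\log H)^{-1/5}$?
\end{question}

The examples in Proposition \ref{prop:sharp} have type $(1,1)$, whereas our constants grow with $k$ and $d$.

\begin{question}
Can the constant in \eqref{eq:A2} be taken independent of $k$ and $d$, once $\E_I|\omega|^2$ is small enough in terms of $k$ and $d$?
\end{question}

\begin{question}
Does Theorem \ref{thm:B} hold with the number, dimension, complexity and Lipschitz constants of the nilsequences all bounded by $\eps^{-C}$?
\end{question}

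\end{document}
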